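\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notn}{Notation}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\inv}{^{-1}}
\newcommand{\triv}{\{1\}}
\newcommand{\M}{\mathrm{M}}

\begin{document}

\title{A covering argument for the inverse system characterizations of (hereditarily) just infinite profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self-contained proofs of Reid's characterizations of just infinite and hereditarily just infinite profinite groups by inverse systems, including his control over chief factors. The structure theory behind the original proofs is replaced by one application of compactness to a cover by cosets.
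\end{abstract}

\section{Introduction}

\begin{notn}
Groups are profinite, subgroups are closed and homomorphisms are continuous. Normal closures and commutator subgroups are taken in the topological sense, and $<$ denotes proper inclusion. An \emph{inverse system} $(G_n,\rho_n)$ is a sequence of finite groups $G_1,G_2,\dots$ with surjective homomorphisms $\rho_n: G_{n+1} \to G_n$. We write $\pi_n$ for the projection of its limit onto $G_n$.
\end{notn}

An infinite profinite group is \textbf{just infinite} if all its nontrivial normal subgroups are open, and \textbf{hereditarily just infinite} if all its open subgroups are just infinite. Reid showed that just infinite groups can be recognized from a suitable sequence of finite images.

\begin{thm}[{Reid \cite[Theorem~1.1]{ReiInv}}]\label{intro}
A profinite group is just infinite if and only if it is the limit of an inverse system $(G_n,\rho_n)$ with nontrivial subgroups $A_n \unlhd G_n$ such that the following hold for all $n \ge 1$, where $P_n = \rho_n(A_{n+1})$:
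\begin{enumerate}[(a)]
\item $A_{n+1} > \ker\rho_n \ge P_{n+1}$;
\item there is exactly one maximal $G_n$-invariant subgroup of $A_n$;
\item if $N \unlhd G_n$, then $N \le A_n$ or $N \ge P_n$.
\end{enumerate}
\end{thm}

The harder direction is the construction of the system. In \cite{ReiInv} it rests on the generalized obliquity theorem, which says that an open subgroup of a just infinite group contains all but finitely many normal subgroups. That theorem is due to Barnea, Gavioli, Jaikin-Zapirain, Monti and Scoppola for pro-$p$ groups \cite[Theorem~36]{BGJMS} and to Reid in general \cite[Theorem~A]{ReiStr}. The proof in \cite{ReiStr} first describes the profinite groups whose Mel'nikov subgroup (the intersection of the maximal normal subgroups) is trivial. It combines this with a result of Wilson on finite subnormal subgroups to show that open subgroups of a just infinite group have open Mel'nikov subgroups, and then applies K\H{o}nig's lemma to a graph of normal subgroups. The later extension by Klopsch and Quick \cite[Section~3]{KQ} also goes through Mel'nikov subgroups and K\H{o}nig's lemma.

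None of these steps is needed. Condition (b) already calls for Reid's \emph{narrow} subgroups, and for an open narrow subgroup $K$, the condition `the normal closure of $g$ contains $K$' is an open condition on $g$. Passing to a finite subcover then gives condition (c) directly (Proposition~\ref{cover}). The resulting proof of Theorem~\ref{intro} uses only compactness, Zorn's lemma and the modular law, and the obliquity theorem is a by-product.

We also prove the two general refinements of Theorem~\ref{intro} in \cite{ReiInv}: the version with prescribed chief factors (Theorem~\ref{ji}) and the hereditary version (Theorem~\ref{hji}). For the latter, one lemma replaces the separate constructions made in \cite{ReiInv} according to whether or not the group is virtually abelian.

\paragraph{Attribution}
The three theorems are Reid's. So are Lemmas~\ref{frattini} and~\ref{narrow} (compare \cite[Lemmas~3.2 and~3.3]{ReiInv}), the passage from a chain of narrow subgroups to an inverse system, and the arguments that the conditions are sufficient. The use of central products comes from Wilson \cite{Wil}. All of this is proved in full below. The contribution of this paper is the proof of Proposition~\ref{cover} and the uniform treatment in Lemma~\ref{indec}. The former reverses the order of argument in \cite[Lemma~11]{ReiNot}, where narrow subgroups are obtained from the obliquity theorem.

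\section{Preliminaries}

Let $B < A$ be normal subgroups of a profinite group $G$. There is an open normal subgroup $O$ of $G$ with $A \nleq BO$, and then $A \cap BO$ is a proper open $G$-invariant subgroup of $A$ containing $B$. Hence $B$ lies in a maximal (proper) $G$-invariant subgroup of $A$, and all such maximal subgroups are open in $A$.

\begin{defn}
For $\triv < A \unlhd G$, write $\M_G(A)$ for the intersection of the maximal $G$-invariant subgroups $S$ of $A$. The quotients $A/S$ that arise in this way are the \textbf{chief factors} of $G$; they are counted as pairs $(A,S)$.
\end{defn}

\begin{lem}\label{frattini}
Let $N$ and $A \neq \triv$ be normal subgroups of $G$. If $N\M_G(A) \ge A$, then $N \ge A$.
\end{lem}

\begin{proof}
Otherwise $N \cap A$ lies in a maximal $G$-invariant subgroup $S$ of $A$, and the modular law gives $A = (N \cap A)\M_G(A) \le S$, which is absurd.
\end{proof}

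\section{Narrow subgroups and finite covers}

\begin{defn}
A nontrivial normal subgroup $K$ of $G$ is \textbf{narrow} if it has only one maximal $G$-invariant subgroup. That subgroup is then $\M_G(K)$, so $\M_G(K)$ is open in $K$.
\end{defn}

\begin{lem}\label{narrow}
For each chief factor $R/S$ of a profinite group $G$, there is a narrow subgroup $K \le R$ with $K/\M_G(K) \cong R/S$. Thus each nontrivial normal subgroup contains a narrow one.
\end{lem}

\begin{proof}
Consider the $G$-invariant subgroups of $R$ that meet the compact set $R \setminus S$. The intersection of a chain of these still meets $R \setminus S$, so by Zorn's lemma there is a minimal one, $K$. All proper $G$-invariant subgroups of $K$ lie in $K \cap S$, so $K$ is narrow with $\M_G(K) = K \cap S$. Finally, $K/(K \cap S) \cong KS/S = R/S$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{cover}
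Let $H$ be an open subgroup of a just infinite group $G$. Then $G$ has an open normal subgroup $D \le H$ such that every $N \unlhd G$ satisfies $N \le H$ or $N \ge D$.
\end{prop}

\begin{proof}
For each $g \in G \setminus H$, choose a narrow subgroup $K_g$ inside the normal closure of $g$. As $G$ is just infinite, $K_g$ is open, and hence so is $\M_G(K_g)$. The compact set $G \setminus H$ is therefore covered by the cosets $g\M_G(K_g)$ with $g$ in some finite set $F$. Let $D$ be the intersection of the core of $H$ with the subgroups $K_g$ for $g \in F$.

A normal subgroup $N \nleq H$ meets $g\M_G(K_g)$ for some $g \in F$. The normal subgroup $N\M_G(K_g)$ then contains $g$, so it contains $K_g$. By Lemma~\ref{frattini}, $N \ge K_g \ge D$.
\end{proof}

This is enough for Theorem~\ref{intro}. The refinements use the following consequence, whose first part is the obliquity theorem.

\begin{cor}\label{finite}
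Let $H$ be an open subgroup of a just infinite group $G$.
\begin{enumerate}[(i)]
\item Only finitely many normal subgroups $N$ of $G$ satisfy $N \nleq H$.
\item Only finitely many chief factors $R/S$ of $G$ satisfy $R \nleq H$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) All such $N$ contain the open subgroup $D$ of Proposition~\ref{cover}.

(ii) By (i) there are finitely many choices of $R$. Fix one, together with a maximal $G$-invariant subgroup $S_0$ of $R$. Then $S_0$ is open in $G$ and contains no other maximal $G$-invariant subgroup of $R$. By (i) again, there are finitely many choices of $S$.
\end{proof}

\section{The just infinite property and prescribed chief factors}

We prove Theorem~\ref{intro} in a more precise form.

\begin{thm}[{Reid \cite[Theorem~4.1]{ReiInv}}]\label{ji}
Let $G$ be just infinite, and for each $n \ge 1$ let $\mc{C}_n$ be a class of finite groups containing infinitely many chief factors of $G$. Then $G$ is the limit of an inverse system $(G_n,\rho_n)$ with narrow subgroups $A_n \unlhd G_n$ such that the following hold for all $n \ge 1$, where $P_n = \rho_n(A_{n+1})$:
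\begin{enumerate}[(i)]
\item $\M_{G_{n+1}}(A_{n+1}) \ge \ker\rho_n \ge P_{n+1}$;
\item if $N \unlhd G_n$, then $N \le A_n$ or $N \ge P_n$;
\item $P_n$ is minimal normal in $G_n$;
\item $P_n \in \mc{C}_n$.
\end{enumerate}
In the other direction, suppose an inverse system has nontrivial subgroups $A_n \unlhd G_n$, not necessarily narrow, for which (i) and (ii) hold for all large $n$. Then its limit is just infinite.
\end{thm}

\begin{proof}
Let $G$ be just infinite and let $K_1$ be any narrow subgroup. Given $K_n$, put $M_n = \M_G(K_n)$, let $D_n$ be the subgroup given by Proposition~\ref{cover} for $H = M_n$, and let $K_{n+1}$ be any narrow subgroup inside $D_n$. This gives a chain of open normal subgroups
\[
K_1 > M_1 \ge K_2 > M_2 \ge \cdots .
\]
Its intersection has infinite index, so is trivial. Hence $G$ is the limit of the groups $G_n = G/M_{n+1}$ under the quotient maps $\rho_n$. The subgroup $A_n = K_n/M_{n+1}$ is narrow in $G_n$, and
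\[
P_n = K_{n+1}/M_{n+1}, \qquad \M_{G_{n+1}}(A_{n+1}) = M_{n+1}/M_{n+2} = \ker\rho_n.
\]
These formulae give (i) and (iii). A normal subgroup of $G$ lies in $M_n \le K_n$ or contains $D_n \ge K_{n+1}$, which gives (ii).

To obtain (iv) as well, we use the freedom in choosing $K_{n+1}$. By Corollary~\ref{finite}(ii), some chief factor $R/S \in \mc{C}_n$ has $R \le D_n$. By Lemma~\ref{narrow} we may take $K_{n+1} \le R$ with $K_{n+1}/M_{n+1} \cong R/S$.

\medskip

For the other direction, let $G$ be the limit of a system satisfying (i) and (ii) for large $n$. For such $n$ we have $\rho_n\rho_{n+1}(A_{n+2}) = \rho_n(P_{n+1}) = \triv$. Thus $|G_{n+2}| > |G_n|$, so $G$ is infinite. Also $\pi_{n+2}\inv(A_{n+2}) \le \ker\pi_n$, so
\begin{equation}\label{small}
\text{each open subgroup of $G$ contains $\pi_n\inv(A_n)$ for all large $n$.}
\end{equation}
Let $\triv < N \unlhd G$ and write $N_n = \pi_n(N)$. For large $n$ we have $N_n \nleq A_n$ by (\ref{small}). Hence $N_n \ge P_n$ by (ii), that is, $N_{n+1}\ker\rho_n \ge A_{n+1}$. Now (i) and Lemma~\ref{frattini} give $N_{n+1} \ge A_{n+1} \ge \ker\rho_n$, so $N\ker\pi_{n+1} = N\ker\pi_n$. The descending chain of open subgroups $N\ker\pi_n$ is therefore eventually constant. Its intersection is $N$, so $N$ is open.
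\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro}]
For a just infinite group, the system built in the first paragraph of the preceding proof satisfies (a), (b) and (c). Conversely, (a) and (b) imply condition (i) of Theorem~\ref{ji}, and (c) is condition (ii), so the limit of a system satisfying (a)--(c) is just infinite.
\end{proof}

\section{The hereditarily just infinite property}

\begin{defn}
A nontrivial finite group $U$ is \textbf{centrally decomposable} if it is generated by a family of proper subgroups, any two of which centralize each other. If $U \unlhd F$ and the family can be taken to be a conjugacy class of subgroups of $F$, then $U$ is \textbf{basally centrally decomposable} in $F$.
\end{defn}

In this section we use two textbook facts about abstract groups. The first is Schur's computation of the transfer: if $Z$ is a central subgroup of finite index $m$ in $U$, then $u \mapsto u^m$ is a homomorphism from $U$ to $Z$ \cite[10.1.3]{Rob}. The second is Dietzmann's lemma: a finite, conjugation-invariant set of elements of finite order generates a finite subgroup \cite[14.5.7]{Rob}.

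\begin{lem}\label{indec}
A just infinite group $U$ has an open subgroup $E(U)$ that lies in every open normal subgroup $N$ for which $U/N$ is centrally decomposable.
\end{lem}

\begin{proof}
Consider the pairs $\{X,Y\}$ of proper open normal subgroups with $XY = U$. There are only finitely many, by two applications of Corollary~\ref{finite}(i). Indeed, fix a proper open subgroup $H$; then one member of the pair, say $X$, is not contained in $H$, and $Y$ is not contained in $X$.

Suppose such a pair has $[X,Y] = \triv$. Then the open subgroup $X \cap Y$ is central. Choose a nontrivial procyclic pro-$p$ subgroup $Z$ of it, for some prime $p$. Being normal in $U$, the subgroup $Z$ has finite index $m$, so $Z \cong \bZ_p$. The continuous homomorphism $u \mapsto u^m$ from $U$ to $Z$ has infinite image, hence trivial kernel. The subgroups of $U$ therefore form a chain, contradicting $XY = U$.

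So each $[X,Y]$ is a nontrivial normal subgroup, and the intersection $E(U)$ of these finitely many subgroups is open. (If there are no pairs, put $E(U) = U$.) Given a central decomposition of $U/N$, discard redundant factors to obtain $U/N = H_1H_2\cdots H_k$, where necessarily $k \ge 2$. The preimages $X$ of $H_1$ and $Y$ of $H_2\cdots H_k$ form one of our pairs, and $N \ge [X,Y] \ge E(U)$.
\end{proof}

The next lemma and its method of proof are known; see \cite[2.1]{Wil} and \cite[Lemma~5]{ReiFin}. We give an argument that includes the virtually abelian case.

\begin{lem}\label{basal}
If $G$ is just infinite but not hereditarily so, then it has a subgroup $V \neq \triv$ of infinite index, any two distinct conjugates of which centralize each other.
\end{lem}

\begin{proof}
Some open subgroup $H$ has a nontrivial normal subgroup $T$ of infinite index. Since $T$ has finitely many conjugates in $G$ and its normal closure is infinite, $T$ is infinite by Dietzmann's lemma. Hence $W = T \cap C$ is nontrivial, where $C$ is the core of $H$. The subgroup $W$ has finitely many conjugates, all normal in $C$. Let $V$ be minimal among the nontrivial intersections of one or more of them. Then $V$ has infinite index, and its conjugates are also minimal. Two distinct conjugates of $V$ thus intersect trivially. As they are normal in $C$, they centralize each other.
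\end{proof}

\begin{thm}[{Reid \cite[Theorem~5.2]{ReiInv}}]\label{hji}
Let $G$ and $\mc{C}_n$ be as in Theorem~\ref{ji}, with $G$ hereditarily just infinite. Then the inverse system can be chosen to satisfy, for all $n$, conditions (i)--(iv) and also:
\begin{enumerate}
\item[(v)] no normal subgroup of $G_n$ containing $A_n$ is basally centrally decomposable in $G_n$.
\end{enumerate}
In the other direction, suppose an inverse system has nontrivial subgroups $A_n \unlhd G_n$ for which (i) and (ii) hold for all large $n$ and (v) holds for infinitely many $n$. Then its limit is hereditarily just infinite.
\end{thm}

\begin{proof}
Follow the construction in Theorem~\ref{ji}. Once $K_n$ is chosen, there are finitely many subgroups $U \ge K_n$, and all are just infinite. Before choosing $K_{n+1}$, shrink $D_n$ to an open normal subgroup of $G$ lying in every $E(U)$. Then $M_{n+1} < K_{n+1} \le E(U)$, so $U/M_{n+1}$ is not centrally decomposable, by Lemma~\ref{indec}. Thus no subgroup of $G_n$ containing $A_n$ is centrally decomposable, which implies (v). (For groups that are not virtually pro-$p$, this stronger conclusion appears in the proof of \cite[Theorem~9]{ReiNot}.)

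For the other direction, the limit $G$ is just infinite by Theorem~\ref{ji}. Suppose it is not hereditarily so, take $V$ as in Lemma~\ref{basal}, and let $U$ be the normal closure of $V$. Then $U$ is open, so $V < U$. For all large $n$ we therefore have $\pi_n(V) < \pi_n(U)$, and also $A_n \le \pi_n(U)$ by (\ref{small}). The conjugates of $\pi_n(V)$ generate $\pi_n(U)$, and distinct ones centralize each other, being images of distinct conjugates of $V$. So (v) fails for all large $n$, a contradiction.
\end{proof}

\end{document}
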